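\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\cat}[1]{\mathbf{#1}}
\newcommand{\catC}{\cat{C}}
\newcommand{\catD}{\cat{D}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\relto}{\nrightarrow}
\DeclareMathOperator{\Rel}{Rel}
\DeclareMathOperator{\Gpd}{Gpd}
\DeclareMathOperator{\CP}{CP}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Groupoids and connectors: a short proof]
{A short proof of the monoidal characterisation of groupoids and connectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gran, Heunen and Tull proved that, over a Goursat category, relations
between internal groupoids are the same as completely positive maps between
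special dagger Frobenius structures. We give a short, self-contained proof.
The image of an internal functor is always completely positive, and this one
observation replaces the structure theory of Goursat categories on which the
known proof depends. We also prove their characterisation of connectors
directly from the axioms.
\end{abstract}

\maketitle

\section{Introduction}

Composition in a groupoid is a partial multiplication, and hence a relation.
The groupoid axioms can therefore be read as equations in a monoidal category
of relations, where they define a special dagger Frobenius structure. This was
found by Pavlovic in the commutative case~\cite{pavlovic}, by Heunen, Contreras
and Cattaneo for small groupoids~\cite{hcc}, and by Heunen and Tull for
groupoids in any regular category~\cite{ht}.

The correspondence extends to morphisms. Gran, Heunen and
Tull~\cite[Theorem~4.7]{ght}, generalising the Mal'tsev case~\cite{ht},
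showed that for every Goursat category $\catC$ there is an equivalence of
monoidal dagger categories
\[
  \Rel(\Gpd(\catC)) \simeq \CP(\Rel(\catC)),
\]
where the morphisms on the right are the completely positive maps. The costly
part is to show that $\Gpd(\catC)$ is regular, with images computed in
$\catC$. This is what makes the left-hand side a category and the comparison
a functor. For it, \cite[Lemma~4.6]{ght} appeals to a theorem of Gran and
Rodelo on cubes of split epimorphisms~\cite[Theorem~1.3]{gr}, and to the
theorem of Gran, Rodelo and Tchoffo Nguefeu that groupoids are closed under
quotients among reflexive graphs~\cite[Theorem~3.11]{grn}. The latter is in
turn proved using Goursat pushouts, the description of groupoids by
connectors, and the stability of connectors under quotients, which rests on
the Shifting Lemma.

In this article we prove the equivalence without any of those results (in
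Section~\ref{sec:groupoids}, after fixing notation in
Sections~\ref{sec:relations} and~\ref{sec:frobenius}). The idea is to identify
the completely positive relations first, and to deduce regularity afterwards.
One has to check in any case that subgroupoids are completely positive. We
show by one explicit factorisation that \emph{the image of any functor} is
completely positive. Over a Goursat category, completely positive relations
are subgroupoids, by the argument of~\cite{ght}. So images of functors are
subgroupoids, and regularity follows formally. The Goursat axiom is used once,
and we assume only basic facts about regular categories.

The companion result~\cite[Theorem~6.5]{ght} identifies connectors in a regular
category with normal dagger Frobenius 3-structures (recalled in
Section~\ref{sec:ternary}). Its original proof passes through derived
graphical identities and double equivalence relations. We replace both by one
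chain of inclusions and its mirror image (in Section~\ref{sec:connectors}).
This part is independent of the results on groupoids.

\section{Monoidal categories of relations}\label{sec:relations}

We begin with the standard background; see~\cite{butz,elephant}.

\subsection*{Regular categories}

Throughout, $\catC$ is \emph{regular}: it has finite limits, each morphism is
a regular epimorphism followed by a monomorphism (its \emph{image}), and
pullbacks preserve regular epimorphisms. In any finitely complete category, a
regular epimorphism $e$ is the coequaliser of its kernel pair, and if
$e=m\circ f$ with $m$ monic then $m$ is invertible.

\subsection*{Categories of relations}

A relation $R\colon A\relto B$ is a subobject of $A\times B$. Relations form a
category $\Rel(\catC)$, with
\[
  (S\circ R)(a,c) \iff (\exists b)\; R(a,b)\wedge S(b,c).
\]
It is a symmetric monoidal dagger category: the tensor is the product of
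$\catC$, and the dagger is the converse $R\mapsto R^\circ$. All this structure
is built from finite limits and images. Hence a functor $V$ between regular
categories that preserves finite limits and regular epimorphisms induces a
symmetric monoidal dagger functor $\Rel(V)$.

We reason with elements. This is sound in $\catC$ for implications between
formulae built from $=$, $\wedge$ and $\exists$, which are the only ones we
need. Morphisms of $\catC$ are identified with their graphs, and these are
exactly the total single-valued relations. A single-valued relation is a
\emph{partial map}, that is, a morphism defined on a subobject.

\section{Frobenius structures}\label{sec:frobenius}

This section writes out the category $\CP(\Rel(\catC))$ in terms of elements.

\begin{definition}[\cite{chk,ght}]
Let $\catD$ be a symmetric monoidal dagger category. A \emph{special dagger
Frobenius structure} is a monoid $A$ in $\catD$ whose multiplication $\mu$
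satisfies
\[
  \mu\circ\mu^\dagger=\id, \qquad
  (\mu\otimes\id)\circ(\id\otimes\mu^\dagger)
  =(\id\otimes\mu)\circ(\mu^\dagger\otimes\id).
\]
A morphism is \emph{positive} if it has the form $g^\dagger\circ g$. A morphism
$f\colon A\to B$ between two such structures is \emph{completely positive} if
\[
  C(f)=(\id_A\otimes\mu_B)\circ(\id_A\otimes f\otimes\id_B)
       \circ(\mu_A^\dagger\otimes\id_B)
\]
is positive. These objects and morphisms form $\CP(\catD)$. Its composition,
dagger and monoidal structure are those of $\catD$, where $A\otimes B$ carries
the componentwise multiplication and unit.
\end{definition}

In $\Rel(\catC)$ the unit of a monoid $A$ is a subobject $U$ of $A$. The
equation $\mu\circ\mu^\circ=\id$ says that $\mu$ is single-valued and
surjective, and surjectivity already follows from the unit law. A special
dagger Frobenius structure is therefore a subobject $U$ with a partial map
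$(a,b)\mapsto ab$ such that
\begin{align}
  (ab)c=d &\iff a(bc)=d, \tag{F1}\label{F1}\\
  (\exists e\in U)\; ea=b &\iff a=b \iff (\exists e\in U)\; ae=b,
     \tag{F2}\label{F2}\\
  (\exists x)\; ax=c\wedge xd=b &\iff (\exists y)\; cy=a\wedge yb=d.
     \tag{F3}\label{F3}
\end{align}
Here an equation includes the assertion that the products in it are defined.
For a relation $R\colon A\relto B$ between two such structures,
\begin{equation}\label{eq:choi}
  C(R)\big((a,b),(a',b')\big) \iff
  (\exists x,y)\; R(x,y)\wedge a=a'x\wedge b'=yb.
\end{equation}

\section{Groupoids}\label{sec:groupoids}

We now prove the main theorem, treating objects first and then morphisms.

An internal groupoid will be denoted by its object of arrows $A$, and its
objects identified with the subobject $A_0$ of identities. Source and target
are $s,t\colon A\to A_0$, and $ab$ is defined exactly when $s(a)=t(b)$. A
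\emph{subgroupoid} is a subobject of $A$ closed under inverses and products.
It is then also closed under $s(a)=a^{-1}a$ and $t(a)=aa^{-1}$, and so is
itself a groupoid.

Groupoids and internal functors form a category $\Gpd(\catC)$, whose finite
limits are computed levelwise. The faithful functor
$V\colon\Gpd(\catC)\to\catC$ taking the object of arrows thus preserves finite
limits, and in particular monomorphisms. If a functor $f$ is monic in $\catC$,
then $f(a)f(b)$ is defined only when $ab$ is, so $f$ is an isomorphism onto a
subgroupoid. Hence subobjects in $\Gpd(\catC)$ are the same as subgroupoids,
and $V$ reflects isomorphisms.

The correspondence on objects is due to~\cite{hcc,ht}. We include a condensed
form of their argument.

\begin{theorem}\label{thm:objects}
For a regular category $\catC$, taking composition and identities gives a
bijection from groupoids in $\catC$ to special dagger Frobenius structures in
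$\Rel(\catC)$.
\end{theorem}

\begin{proof}
A groupoid satisfies \eqref{F1} and \eqref{F2} with $U=A_0$, and \eqref{F3}
with $y=x^{-1}$.

Conversely, assume \eqref{F1}--\eqref{F3}. If $e,e'\in U$ and $ee'$ is defined,
then $e=ee'=e'$. Each $a$ has some $e\in U$ with $ae=a$. If $e'\in U$ and
$ae'=(ae)e'$ is defined, then so is $ee'$, whence $e'=e$. Thus there is a
morphism $s\colon A\to U$ sending $a$ to the only $e\in U$ for which $ae$ is
defined. Symmetrically, let $t(a)$ be the only $e\in U$ for which $ea$ is
defined. Both $s$ and $t$ fix $U$. When $ab$ is defined, rebracketing
$(a\,s(a))b$, $a(b\,s(b))$ and $(t(a)\,a)b$ gives
\[
  s(a)=t(b), \qquad s(ab)=s(b), \qquad t(ab)=t(a).
\]
The left-hand side of \eqref{F3} holds for the quadruple $(t(a),a,a,s(a))$,
with witness $x=a$. So there is $y$ with $ay=t(a)$ and $ya=s(a)$. If
$s(a)=t(b)$, then $(ya)b$ is defined, and hence so is $ab$. We therefore have
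an internal category in which each arrow has an inverse. Inverses in a
category are unique, so inversion is a morphism of $\catC$.

In any groupoid, source, target and inversion are determined by composition
and identities, so the two constructions are mutually inverse.
\end{proof}

\begin{definition}[\cite{ckp}]
A regular category is \emph{Goursat} if $E\circ F\circ E=F\circ E\circ F$
whenever $E$ and $F$ are equivalence relations on a common object.
\end{definition}

We use this axiom only through the following consequence, also
from~\cite{ckp}.

\begin{lemma}\label{lem:positive}
In a Goursat category, positive relations are symmetric and transitive.
\end{lemma}

\begin{proof}
Clearly $P=S^\circ S$ is symmetric. Write $S=gf^\circ$, where $f,g$ are the
projections of $S$, and let $E=f^\circ f$ and $F=g^\circ g$ be their kernel
pairs. Then $P=fFf^\circ$, $fE=f$ and $Ef^\circ=f^\circ$, so
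$PP=fFEFf^\circ=fEFEf^\circ=P$.
\end{proof}

The next proposition is the heart of the proof. The equivalence of (a) and (c),
and the argument for (c)$\Rightarrow$(a), come from~\cite[Theorem~4.7]{ght}.
What we add is the passage through (b).

\begin{proposition}\label{prop:key}
Let $A$ and $B$ be groupoids in a Goursat category $\catC$. For a relation
$R\colon A\relto B$ the following are equivalent:
\begin{enumerate}
  \item[(a)] $R$ is a subgroupoid of $A\times B$;
  \item[(b)] $R$ is the image in $\catC$ of a functor $f\colon K\to A\times B$
    from some groupoid $K$;
  \item[(c)] $R$ is completely positive.
\end{enumerate}
\end{proposition}

\begin{proof}
On $G=A\times B$ consider the coset relation
\[
  g\sim h \iff (\exists r\in R)\; g=hr.
\]
Since $b'=yb$ is equivalent to $b^{-1}=(b')^{-1}y$, formula~\eqref{eq:choi}
says that $C(R)$ is the relation $\sim$ transported along the automorphism
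$(a,b)\mapsto(a,b^{-1})$ of the object $G$. Thus (c) means that $\sim$ is
positive.

(a)$\Rightarrow$(b). Take for $f$ the inclusion.

(b)$\Rightarrow$(c). Define $S\colon G\relto G\times K_0$ by
\[
  S\big(g,(c,e)\big) \iff (\exists k\in K)\; t(k)=e\wedge g=c\,f(k).
\]
If $g=c\,f(k)$ and $h=c\,f(l)$ with $t(k)=t(l)$, then $l^{-1}k$ is defined in
$K$ and $g=h\,f(l^{-1}k)$, so $g\sim h$. Conversely, if $g=h\,f(k)$, then $S$
relates both $g$ and $h=h\,f(t(k))$ to $(h,t(k))$. Hence $\sim$ equals
$S^\circ\circ S$.

(c)$\Rightarrow$(a). By Lemma~\ref{lem:positive}, $\sim$ is symmetric and
transitive. By cancellation, for composable $h,g$ we have $hg\sim h$ if and
only if $g\in R$. Let $r\in R$. Then $r\sim t(r)$, so $rr^{-1}\sim r$, and so
$r^{-1}\in R$. If also $r'\in R$ and $rr'$ is defined, then
$t(r)(rr')=rr'\sim r\sim t(r)$, and so $rr'\in R$.
\end{proof}

\begin{corollary}\label{cor:regular}
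If $\catC$ is Goursat, then $\Gpd(\catC)$ is regular and $V$ preserves regular
epimorphisms.
\end{corollary}

\begin{proof}
Call a functor \emph{surjective} if it is a regular epimorphism in $\catC$. By
Proposition~\ref{prop:key} with $B=1$, the image of a functor is a subgroupoid.
So each functor is a surjective one followed by a monomorphism. In particular,
regular epimorphisms of groupoids are surjective. Since surjective functors are
stable under pullback, it remains to show that a surjective functor
$f\colon A\to B$ is the coequaliser of its kernel pair.

Let a functor $g\colon A\to D$ coequalise that pair. Then $g=h\circ f$ for a
unique $h$ in $\catC$. The graph $\Gamma$ of $h$ is the image of the functor
$(f,g)\colon A\to B\times D$, and so is a subgroupoid. The projection
$\pi_1\colon\Gamma\to B$ is invertible in $\catC$, hence in $\Gpd(\catC)$.
Therefore $h=\pi_2\circ\pi_1^{-1}$ is a functor.
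\end{proof}

\begin{theorem}[{\cite[Theorem~4.7]{ght}}]\label{thm:main}
Let $\catC$ be a Goursat category. Sending a groupoid to its object of arrows
induces an equivalence of symmetric monoidal dagger categories
\[
  \Rel(\Gpd(\catC))\longrightarrow\CP(\Rel(\catC)).
\]
\end{theorem}

\begin{proof}
Corollary~\ref{cor:regular} provides a symmetric monoidal dagger functor
$\Rel(V)$ from $\Rel(\Gpd(\catC))$ to $\Rel(\catC)$. Morphisms $A\relto B$ in
its domain are the subgroupoids of $A\times B$. By Proposition~\ref{prop:key}
it maps these bijectively onto the completely positive relations. It therefore
lifts to a full and faithful dagger functor into $\CP(\Rel(\catC))$, which is
bijective on objects by Theorem~\ref{thm:objects}. The lift is symmetric
monoidal, because finite products of groupoids have componentwise composition
and identities, and the coherence isomorphisms of $\CP(\Rel(\catC))$ are those
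of $\Rel(\catC)$.
\end{proof}

The faithful functor $\Rel(V)$ preserves equivalence relations and reflects
the equation $EFE=FEF$. So we also recover the fact that $\Gpd(\catC)$ is again
Goursat~\cite{grn,ght}.

\begin{remark}
Conditions (b) and (c) of Proposition~\ref{prop:key} are equivalent over every
regular category. The proof of (b)$\Rightarrow$(c) did not use the Goursat
axiom. Conversely, suppose $\sim$ equals $S^\circ\circ S$. The triples
$(h,g,x)$ with $S(h,x)\wedge S(g,x)$ form a groupoid under
$(h,g,x)(g,g',x)=(h,g',x)$, and $(h,g,x)\mapsto h^{-1}g$ is a functor with
image $R$. Thus the morphisms of $\CP(\Rel(\catC))$ are always the images of
spans of functors, even when $\Gpd(\catC)$ is not regular.
\end{remark}

\section{Frobenius 3-structures}\label{sec:ternary}

We next recall the ternary structures of~\cite[Definition~5.1]{ght}, writing
their defining diagrams as formulae.

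\begin{definition}
In a monoidal dagger category, let $A$ and $A^*$ be dagger dual objects, with
cups $\eta\colon I\to A^*\otimes A$ and $\eta'\colon I\to A\otimes A^*$. Form
the nested cups $\nu=(\id\otimes\eta'\otimes\id)\circ\eta$ and
$\nu'=(\id\otimes\eta\otimes\id)\circ\eta'$. A \emph{normal dagger Frobenius
3-structure} is a morphism $\mu\colon A\otimes A^*\otimes A\to A$ that is
associative, dagger symmetric and normal:
\begin{gather*}
  \mu\circ(\mu\otimes\id\otimes\id)=\mu\circ(\id\otimes\id\otimes\mu),\\
  (\mu\otimes\id\otimes\id)\circ(\id\otimes\nu)=\mu^\dagger
    =(\id\otimes\id\otimes\mu)\circ(\nu'\otimes\id),\\
  \mu\circ(\id\otimes\eta)=\id=\mu\circ(\eta'\otimes\id).
\end{gather*}
\end{definition}

In $\Rel(\catC)$ we take $A^*=A$, with both cups the diagonal, as
in~\cite{ght}. Write $u\in[x,y,z]$ when $\mu$ relates $(x,y,z)$ to $u$. Nested
brackets denote composites of relations. Inclusions and equalities of brackets
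abbreviate implications and equivalences between membership formulae. The three
axioms then read
\begin{gather}
  [[x,y,z],u,v]=[x,y,[z,u,v]], \tag{T1}\label{T1}\\
  x\in[u,z,y] \iff u\in[x,y,z] \iff z\in[y,x,u], \tag{T2}\label{T2}\\
  (\exists y)\; u\in[x,y,y] \iff u=x \iff (\exists y)\; u\in[y,y,x].
     \tag{T3}\label{T3}
\end{gather}

\section{Connectors}\label{sec:connectors}

Finally, we show that \eqref{T1}--\eqref{T3} describe the connectors of Bourn
and Gran~\cite{bg}, which generalise Kock's pregroupoids~\cite{kock}.

\begin{definition}
A \emph{connector} on $A$ consists of equivalence relations $R,S$ on $A$ and a
partial map $p\colon A^3\relto A$, defined exactly on the triples $(x,y,z)$
with $R(x,y)\wedge S(y,z)$, such that:
\begin{itemize}
  \item $u=p(x,y,z)$ implies $S(x,u)$ and $R(u,z)$;
  \item $p(x,y,y)=x$ and $p(y,y,z)=z$ whenever the left-hand sides are defined;
  \item $p(p(x,y,z),u,v)=w$ if and only if $p(x,y,p(z,u,v))=w$.
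\end{itemize}
\end{definition}

In the proof below, calculation~\eqref{eq:cancel} and its two uses are taken
from~\cite{ght}. The shortcut is~\eqref{eq:chain}.

\begin{theorem}[{\cite[Theorem~6.5]{ght}}]
For a regular category $\catC$, the assignment $(R,S,p)\mapsto p$ is a
bijection from connectors on $A$ to normal dagger Frobenius 3-structures on $A$
in $\Rel(\catC)$.
\end{theorem}

\begin{proof}
Assume \eqref{T1}--\eqref{T3}. Let $R(x,y)$ mean $x\in[x,y,y]$, and let
$S(y,z)$ mean $z\in[y,y,z]$. By \eqref{T3}, each holds as soon as its bracket
has an element. If $u\in[x,y,z]$, then applying \eqref{T2}, \eqref{T1} and
\eqref{T3} in turn gives
\begin{equation}\label{eq:chain}
\begin{gathered}
  {}[x,y,z]\subseteq[[u,z,y],y,z]=[u,z,[y,y,z]]\subseteq[u,z,z]\subseteq\{u\},\\
  {}[x,y,z]\subseteq[x,y,[y,x,u]]=[[x,y,y],x,u]\subseteq[x,x,u]\subseteq\{u\}.
\end{gathered}
\end{equation}
So the bracket is a partial map $p$. Moreover, every term of~\eqref{eq:chain}
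contains $u$, so every bracket occurring there has an element. Hence
\begin{equation}\label{eq:square}
  u=p(x,y,z) \implies R(x,y)\wedge S(y,z)\wedge R(u,z)\wedge S(x,u).
\end{equation}
The relations $R$ and $S$ are reflexive by \eqref{T3} and \eqref{eq:square},
and symmetric by \eqref{T2}. If $R(x,y)$ and $R(y,z)$, then
\[
  x=p(x,y,p(y,z,z))=p(p(x,y,y),z,z)=p(x,z,z).
\]
So $R$ is transitive, and so is $S$ by the mirror-image calculation. Lastly,
if $R(x,y)$ and $S(y,z)$, then also $S(z,y)$, and
\begin{equation}\label{eq:cancel}
  x=p(x,y,y)=p(x,y,p(z,z,y))=p(p(x,y,z),z,y),
\end{equation}
so $p(x,y,z)$ is defined. With \eqref{eq:square}, \eqref{T3} and \eqref{T1},
this shows that $(R,S,p)$ is a connector.

Conversely, a connector satisfies \eqref{T1} by definition. It satisfies
\eqref{T3} by its second axiom, since $p(x,x,x)$ is always defined.
Calculation~\eqref{eq:cancel} and its mirror image hold for any connector.
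They show that $u=p(x,y,z)$ implies $x=p(u,z,y)$ and $z=p(y,x,u)$. Both
rearrangements of $(x,y,z,u)$ are involutions, so \eqref{T2} follows.

The constructions are mutually inverse, because in a connector $R(x,y)$ holds
exactly when $p(x,y,y)$ is defined, and $S(y,z)$ exactly when $p(y,y,z)$ is.
\end{proof}

\end{document}
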